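\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.7cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dLH}{d_{\mathrm{LH}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title{Hofer geometry of Clifford tori without quasi-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of Zapolsky's theorem that the Hamiltonian orbit of the Clifford torus in $\C P^n$, $n\geq 2$, or in $S^2\times S^2$ contains a quasi-isometrically embedded line for the Lagrangian Hofer metric. The proof uses the Floer complex of a pair of Lagrangians and one energy inequality. It also raises the multiplicative constant from $\frac12$ to the optimal value $1$.
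\end{abstract}

\section{Main result}

Let $(M,\omega)$ be a closed symplectic manifold. A Hamiltonian $F\colon[0,1]\times M\to\R$ generates a flow $\phi_F^s$ by the rule $\omega(\cdot,X_{F_s})=dF_s$, and we write $\phi_F=\phi_F^1$. Following Hofer \cite{Hof}, one measures the length of this flow by
$$\|F\|=\int_0^1\Big(\max_MF_s-\min_MF_s\Big)\,ds\,.$$
Let $\cL(L)$ be the orbit of a closed connected Lagrangian $L\subset M$ under the Hamiltonian group. Chekanov \cite{Che} proved that
$$\dLH(L',L'')=\inf\{\|F\|\,|\,\phi_F(L')=L''\}$$
is a metric on $\cL(L)$. Hamiltonian diffeomorphisms act on it by isometries. This note is about its large-scale geometry in the case of Clifford tori.

\begin{thm}\label{thm:main}
Let $M$ be $\C P^n$, $n\geq2$, with the Fubini--Study form, or the monotone $S^2\times S^2$, and let $T\subset M$ be the Clifford torus. There are $H\in C^\infty(M,[0,1])$ and $D>0$ such that the Lagrangians $L_t=\phi^t_H(T)$ satisfy
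$$|s-t|-D\leq\dLH(L_s,L_t)\leq|s-t|\qquad\text{for all }s,t\in\R\,.$$
Hence $\cL(T)$ contains a quasi-isometric copy of $\R$, and its diameter is infinite.
\end{thm}

The theorem is due to Zapolsky \cite{Z25}, with $\frac12|s-t|-D$ on the left, and we know of no other proof. He follows Khanevsky's method \cite{Kh} and shows that a difference of two Entov--Polterovich quasi-morphisms vanishes on the stabilizer of $T$. This takes Hamiltonian and Lagrangian spectral invariants, the quantum module structure, and information on the quantum homology of exotic tori in $M$. None of these is needed below. Besides the basic properties of the monotone Floer complex, we quote only classical curve counts: those for the Clifford torus, for the pair $(T,\R P^n)$, and for Chekanov's torus in $\C^2$.

Our plan is to test $T$ against two disjoint Lagrangians. This idea comes from the earlier paper \cite{Z13}, where the Lagrangians are weakly exact and each test Lagrangian meets the given one in a single point. We replace the action homomorphism used there by a Lagrangian version of Polterovich's mixed action--Maslov invariant \cite{Pol}; compare also \cite{AS}. The test Lagrangians are of the same kind as in \cite{Z25}, and go back to \cite{EP10} and \cite{KS}. For other results on the unboundedness of $\dLH$ see \cite{Ush,Sey,Gong,Daw}.

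\begin{rem}
The condition $n\geq2$ is implicit in \cite{Z25}, whose proof also needs a Chekanov torus. The case $n=1$ is the equator problem, to which neither argument applies. It was recently solved by Polterovich and Shelukhin \cite{PS}, who find a Hamiltonian diffeomorphism $f$ and an equator $E$ with $\ell=\lim_m\dLH(f^m(E),E)/m>0$. The inequality of \cite{Z25} for $n=1$ is a formal consequence. Indeed, $\dLH(f^m(E),E)\geq\ell m$ by subadditivity. For large $N$, join $E$ to $f^N(E)$ by a path of length less than $2\ell N$, concatenate its translates under the powers of $f^N$, and parametrize by length.
\end{rem}

\section{Proof}

\subsection{Hamiltonians which preserve the torus}

The lower bound comes from the following statement.

\begin{prop}\label{prop:key}
There are disjoint closed Lagrangians $K_0,K_1\subset M$ and a constant $D>0$ such that every Hamiltonian $F$ with $\phi_F(T)=T$ satisfies
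$$\int_0^1\Big(\min_{K_1}F_s-\max_{K_0}F_s\Big)\,ds\leq D\,.$$
\end{prop}

Such integrals do not change under reparametrization of time. We may therefore assume that time-dependent Hamiltonians vanish for $s$ near $0$ and $1$, which lets us concatenate them and extend them by zero to $s\in\R$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $H\in C^\infty(M,[0,1])$ equal to $0$ on $K_0$ and to $1$ on $K_1$. By invariance and symmetry of $\dLH$, it is enough to estimate $\dLH(L_t,T)$ for $t\geq0$. It is at most $\|tH\|=t$. If $\phi_G(L_t)=T$, apply the proposition to $tH$ followed by $G$. This gives $t-\|G\|\leq D$, so $\dLH(L_t,T)\geq t-D$.
\end{proof}

To prove the proposition we attach to $F$ a number $\cA(F)$, defined without Floer theory. We then show that, up to a bounded error, it lies between $\int\min_KF_s\,ds$ and $\int\max_KF_s\,ds$ for every $K$ whose Floer complex with $T$ is nontrivial over some field.

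\subsection{Floer complexes}

Rescaling $\omega$ affects only $D$, so we may normalize it as follows. Removing a hyperplane from $\C P^n$, or a pole from each factor of $S^2\times S^2$ (where $n=2$), leaves the Darboux chart
$$U=\{|z|^2<n+1\}\subset\C^n\,,\qquad\text{respectively}\qquad U=\{|z_1|^2,|z_2|^2<2\}\subset\C^2\,.$$
In both cases $T=\{|z_1|=\dots=|z_n|=1\}$. All Lagrangians below are closed and connected, have minimal Maslov number at least $2$, and are monotone: on disks, area and Maslov index are related by $\omega=\tau\mu$, where $\tau=\pi/2$.

Let $K$ be transverse to $T$. A \emph{strip} from $y_-$ to $y_+$, where $y_\pm\in T\cap K$, is a smooth map $u\colon\R\times[0,1]\to M$ with $u(s,0)\in T$, $u(s,1)\in K$ and $u(\pm\infty,\cdot)=y_\pm$. Its Maslov--Viterbo index is denoted $\ind u$. The Floer complex $CF(T,K)$ is spanned by $T\cap K$, and its operator $\delta$ counts holomorphic strips of index $1$. We take coefficients either in $\F_2$ or, when $K$ is a torus, in $\C$. In the second case $T$ and $K$ carry spin structures and rank one local systems $\rho$ and $\sigma$, and strips are weighted by signs and holonomies. We use three standard properties; see \cite{Oh}, and \cite{CHL} for local systems.
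\begin{itemize}
\item \textbf{(area):} Any two points of $T\cap K$ are joined by a strip, and $\omega(u)-\tau\ind u$ depends only on the endpoints of $u$. If $K$ is a torus, so does the parity of $\ind u$. This holds because $M$ is simply connected, so that two such strips differ by disks on $T$ and on $K$.
\item \textbf{(curvature):} Over $\C$ we have $\delta^2=\pm\big(W_T(\rho)-W_K(\sigma)\big)\id$, where $W$ is the weighted count of holomorphic disks of Maslov index $2$ through a point. The same holds for monotone tori in $\C^2$.
\item \textbf{(continuation):} Let $(K^s)_{s\in\R}$ be a Hamiltonian isotopy, constant outside $[0,1]$, with $K^0,K^1$ transverse to $T$. Counting holomorphic strips $w$ of index $0$ with $w(s,0)\in T$ and $w(s,1)\in K^s$ gives a map $\Phi\colon CF(T,K^0)\to CF(T,K^1)$ which commutes with $\delta$. If $\Psi$ is the map of the reversed isotopy, then $\Psi\Phi-\id=\delta h+h\delta$ for some $h$.
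\end{itemize}
The last property does not require $\delta^2=0$: a bubble lowers the index by at least $2$, so none occurs in the moduli spaces involved.

Call $K$ \emph{essential} if it is transverse to $T$ and, for some choice of coefficients, the identity of $CF(T,K)$ is not of the form $\delta h+h\delta$. When $\delta^2=0$ this says that the Floer homology is nonzero. If $K$ is essential, then so is each of its Hamiltonian images transverse to $T$, and every continuation map out of $CF(T,K)$ is nonzero.

\subsection{The action--Maslov invariant}

Suppose that $\phi_F(T)=T$, so that $T_s=\phi^s_F(T)$ is a loop of Lagrangians. Choose a loop $\gamma$ with $\gamma(s)\in T_s$ and a disk $v$ with boundary $\gamma$. Let $\mu(v)$ be the Maslov index of the tangent spaces of $T_s$ along $\gamma$, in a trivialization over $v$. Put
$$\cA(F)=\int_0^1F_s(\gamma(s))\,ds-\omega(v)+\tau\mu(v)\,.$$
This number does not depend on the choices. Changing $v$ adds a sphere, on which $\omega=\tau\mu$. If $\gamma$ moves in a family $\gamma_r$, then $\mu$ is constant, and since $\partial_r\gamma$ and $\partial_s\gamma-X_{F_s}$ are both tangent to $T_s$,
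$$\frac d{dr}\,\omega(v_r)=\int_0^1\omega(\partial_r\gamma,X_{F_s})\,ds=\frac d{dr}\int_0^1F_s(\gamma_r(s))\,ds\,.$$
Finally, as $T$ is connected, any two choices of $\gamma$ are joined by such a family once a loop in $T$ is inserted into one of them at $s=0$. This adds to $v$ a disk on $T$, where again $\omega=\tau\mu$.

Note that $\overline F_s=-F_{1-s}$ generates the reversed loop, so $\cA(\overline F)=-\cA(F)$.

\begin{lemma}\label{lem:estimate}
If $K$ is essential, there is $C_K>0$ such that, whenever $\phi_F(T)=T$,
$$\int_0^1\min_KF_s\,ds-C_K\leq\cA(F)\leq\int_0^1\max_KF_s\,ds+C_K\,.$$
\end{lemma}

\begin{proof}
Since $T\cap K$ is finite, the area property gives a bound $C_K$ for $|\omega(u')-\tau\ind u'|$ over all strips $u'$. It suffices to prove the upper estimate, because we can then apply it to $\overline F$.

The isotopy $K^s=(\phi_F^s)^{-1}(K)$ ends at a Lagrangian transverse to $\phi_F^{-1}(T)=T$. Its continuation map is nonzero, so it counts at least one holomorphic strip $w$ of index $0$. Set $u(s,t)=\phi^s_F(w(s,t))$. Then $u(s,0)\in T_s$, $u(s,1)\in K$, the index of $u$ is $0$, and its ends $y_\pm$ lie in $T\cap K$. As $w$ is holomorphic,
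$$\omega(\partial_su-X_{F_s},\partial_tu)=\omega(\partial_sw,\partial_tw)\geq0\,,$$
and integration gives
\begin{equation}\label{eq:energy}
\omega(u)\geq\int_0^1\big(F_s(u(s,0))-F_s(u(s,1))\big)\,ds\,.
\end{equation}
Glue $u$ to a strip $u'$ from $y_+$ to $y_-$ to form an annulus, and fill its boundary circle on $K$ with a disk $v'$. The resulting disk $v$ can be used to compute $\cA(F)$. We have $\mu(v)=\ind u+\ind u'+\mu(v')$ and $\omega(v')=\tau\mu(v')$. Hence, by \eqref{eq:energy},
$$\cA(F)=\int_0^1F_s(u(s,0))\,ds-\omega(u)-\big(\omega(u')-\tau\ind u'\big)\leq\int_0^1F_s(u(s,1))\,ds+C_K\,.$$
Since $u(s,1)\in K$, the lemma follows.
\end{proof}

\subsection{Two essential Lagrangians}

Let $R$ be the closure in $M$ of $\{z\in U\,|\,z_2=\bar z_1,\ z_3,\dots,z_n\in\R\}$. In $\C P^n$ it is a unitary image of $\R P^n$, and in $S^2\times S^2$ it is the graph of a reflection of $S^2$. The following lemma is Alston's theorem \cite{Al} when $M=\C P^n$ with $n$ odd. Even $n$ is treated in \cite{AA} by passing to $M\times M$, which our definition makes unnecessary.

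\begin{lemma}\label{lem:real}
Every Hamiltonian image of $R$ transverse to $T$ is essential.
\end{lemma}

\begin{proof}
It suffices to treat one image. We work over $\F_2$ with the standard complex structure.

In $S^2\times S^2$ write $T=E\times E$, and take the graph of an orientation-reversing isometry $\kappa$ with $\kappa(E)\neq E$. A strip $(u_1,u_2)$ unfolds to a strip in $S^2$ between the great circles $E$ and $\kappa^{-1}(E)$, made of $u_1(s,t)$ and $\kappa^{-1}u_2(s,2-t)$. This bijection preserves holomorphicity, index and regularity. The holomorphic strips of index $1$ are thus the four lunes, two in each direction. So $\delta=0$ on a two-dimensional space.

In $\C P^n$ take $\R P^n$, which meets $T$ at the points $[y_0:\dots:y_n]$ with $y_j=\pm1$. By Schwarz reflection, the holomorphic strips of index $1$ are the halves of the disks $\zeta\mapsto[y_0:\dots:\zeta y_j:\dots:y_n]$, and they are regular \cite[Section 4]{AA}. Therefore $\delta=\iota_0+\dots+\iota_n$, where $\iota_j$ changes the sign of $y_j$. Let $e$ be the sum of the points with $y_0=y_1$, $y_2=y_3,\dots$, and let $e'$ be the sum of those with $y_1=y_2$, $y_3=y_4,\dots$. If $i$ and $j$ are paired in the definition of $e$, then $\iota_ie=\iota_je$, and if $j$ is unpaired, then $\iota_je=e$. Thus $\delta e=(n+1)e$, and likewise $\delta e'=(n+1)e'$. For the bilinear form making the points orthonormal, $\delta$ is symmetric and $\langle e,e'\rangle=1$. On the other hand, for every $h$,
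$$\langle(\delta h+h\delta)e,e'\rangle=2(n+1)\langle he,e'\rangle=0\,.$$
Hence $\delta h+h\delta\neq\id$.
\end{proof}

The second Lagrangian is a torus of Chekanov's type. On $(\C^*)^2$ use the coordinates
$$r=|z_1|^2\,,\quad\theta=\arg(z_1z_2)\,,\quad p=|z_2|^2-|z_1|^2\,,\quad q=\arg z_2\,.$$
Then $\omega=\frac12(dr\wedge d\theta+dp\wedge dq)$, and the torus $T^2=\{|z_1|=|z_2|=1\}$ is $\{r=1,\ p=0\}$. Fix a small $\epsilon>0$ and a smooth convex curve $\Gamma$ in the rectangle $0<r<1+\epsilon$, $0<\theta<2\pi$ which encloses symplectic area $\pi$. The line $r=1$ cuts the inside of $\Gamma$ into a bigon $B_+\subset\{r\geq1\}$ of area less than $\pi\epsilon$, and a bigon $B_-$. Having fixed $\Gamma$, take $\eta>0$ very small and put
$$\Theta=\{(r,\theta)\in\Gamma,\ p=\eta\sin q\}\subset\C^2\,,\qquad\Sigma=\{|z-\eta|=1\}\subset\C\,,\qquad K_1=\Theta\times\Sigma^{n-2}\subset U\,.$$
The torus $K_1$ is transverse to $T$. It is monotone, since $\Gamma$ and $\Sigma$ bound disks of area $\pi$ and Maslov index $2$, while both numbers vanish for the $q$-circle. It is disjoint from $R$, since $z_1z_2$ lies in $[0,\infty)$ on $R\cap U$ and never does on $K_1$.

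Give $T$ and $T^2$ their standard spin structures, and let $x_j$ be the holonomy of $\rho$ around the $j$-th circle. By \cite{Cho,CO},
$$W_T=x_1+\dots+x_n+\frac1{x_1\cdots x_n}\,,\qquad\text{respectively}\qquad W_T=x_1+x_2+\frac1{x_1}+\frac1{x_2}\,,$$
and in both cases $\mathbf1=(1,\dots,1)$ is a critical point. In $\C^2$ we have
$$W_{T^2}=x_1+x_2\,,\qquad W_\Theta=\pm\sigma(\Gamma)\,.$$
The last formula is the count for Chekanov's torus \cite{EP97}, \cite[Section 5]{Aur}. For $\eta=0$, the function $z_1z_2$ is injective on a holomorphic disk of Maslov index $2$ and $z_1/z_2$ is constant on it, so exactly one such disk passes through each point of $\Theta$.

\begin{lemma}\label{lem:torus}
The torus $K_1$ is essential.
\end{lemma}

Step 2 below recovers Seidel's wall-crossing computation \cite[Lecture 11]{Sei}, on which \cite{PT} is based. Step 3 adapts a familiar argument for the Floer homology of a torus \cite{BC} to the setting of \cite{CHL}.

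\begin{proof}
We work over $\C$, with a product spin structure on $K_1$, and find $\sigma$ such that $\delta=0$ at $x=\mathbf1$. We keep $x$ variable, so that the entries of $\delta$ are Laurent polynomials in $x$. Write $a\doteq b$ if $a$ equals $b$ times a monomial with nonzero coefficient.

\medskip\noindent\emph{Step 1: small strips.} In our coordinates $T$ and $K_1$ are products of $n$ curves, lying in the $(r,\theta)$-cylinder, the $(p,q)$-cylinder and $n-2$ planes. In each factor the two curves meet at two points, and a bigon of area $O(\epsilon)$ leads from one of them, the upper point, to the other. Label a point of $T\cap K_1$ by $e_I$, where $I\subset\{1,\dots,n\}$ is the set of factors in which it is upper, and give it degree $|I|$. The bigons provide strips of index $1$ and area $O(\epsilon)$ from $e_I$ to each $e_{I\setminus i}$. By the area property, every strip from $e_I$ to $e_{I'}$ therefore satisfies
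$$\omega(u)=\tau\big(\ind u-|I|+|I'|\big)+O(\epsilon)\,,$$
and the bracket is even. Consequently $\delta=\delta_{-1}+\delta_1+\delta_3+\dots$, where $\delta_k$ has degree $k$ and $\delta_{-1}$ counts the strips of area $O(\epsilon)$.

Fix a polydisk in $U$ of radius greater than $1$, independent of $\epsilon$. On it use the almost complex structure $J\times i\times\dots\times i$, where $J$ is standard outside a thin neighborhood of $T^2\cup\Theta$. By the monotonicity lemma applied to the factors, strips of area $O(\epsilon)$ cannot leave the polydisk. For generic $J$ they are regular, so their count survives a small perturbation which makes the structure generic on $M$. Thus $\delta_{-1}$ is the differential of the tensor product of the corresponding complexes for $(T^2,\Theta)$ in $\C^2$ and for the $n-2$ pairs of circles.

For the $j$-th factor, $j\geq3$, the two thin bigons contribute $\doteq x_j\pm\sigma(\Sigma)$. Choose $\sigma$ on this factor so that this is $x_j-1$.

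\medskip\noindent\emph{Step 2: the factor $\C^2$.} In this step $\delta$ is the full Floer operator of $(T^2,\Theta)$ in $\C^2$. Write
$$\delta e_{12}=ae_1+fe_2\,,\qquad\delta e_1=f'e_\varnothing+be_{12}\,,\qquad\delta e_2=a'e_\varnothing+ge_{12}\,.$$
The strips counted by $a$ and $a'$ have area $\eta$. By the monotonicity lemma they stay near the two circles in which the tori meet cleanly when $\eta=0$; compare \cite{Poz}. Taking $J$ close to a split structure there, we see that each of $a,a'$ counts the two thin bigons in the $(p,q)$-cylinder. The holonomy of $\rho$ around the $q$-circle is $x_2/x_1$. So we can choose $\sigma=\pm1$ on the $q$-circle so that $a\doteq x_1-x_2$, and then $a'\doteq x_1\pm x_2$. Choose $\sigma(\Gamma)$ so that $W_\Theta=2$. The curvature property, applied to $e_{12}$, gives
\begin{equation}\label{eq:local}
ab+fg=\pm(x_1+x_2-2)\,,\qquad af'+fa'=0\,.
\end{equation}

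We claim that $g$ is homogeneous in $(x_1,x_2)$. Compare a strip $u$ counted by $g$ with the strip $u_0=B_-\times\mathrm{pt}$, which also runs from $e_2$ to $e_{12}$ and has index $1$. Their boundaries differ by a loop in $T^2$ and a loop in $\Theta$, of Maslov indices $2k$ and $2l$, where $k+l=0$. Let $c=re^{i\theta}$ for an interior point $(r,\theta)$ of $B_+$. Along the first loop, $z_1z_2$ winds $k$ times around $0$ and does not wind around $c$. Along the second, it winds $l$ times around $c$ and does not wind around $0$. Since $u_0$ misses the conics $\{z_1z_2=0\}$ and $\{z_1z_2=c\}$, the intersection numbers of $u$ with them are $k$ and $l$. As $J$ is standard near these conics, $k,l\geq0$. Hence $k=0$, which proves the claim.

On the diagonal $x_1=x_2$, therefore, $a$ vanishes and $g$ is a constant multiple of a monomial. The first equation in \eqref{eq:local} gives $f(x_1,x_1)\doteq x_1-1$. The second now shows that $a'$ vanishes on the diagonal, so $a'\doteq a$. After rescaling $e_\varnothing$ we have $a'=a$ and $f'=-f$.

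\medskip\noindent\emph{Step 3: conclusion.} Back in $M$, Steps 1 and 2 give
$$\delta_{-1}e_I=\sum_{i\in I}\pm a_i\,e_{I\setminus i}\,,\qquad a_1=f\,,\quad a_2=a\,,\quad a_j\doteq x_j-1\ \text{ for }j\geq3\,,$$
and $a_1,\dots,a_n$ are local coordinates centered at $\mathbf1$. Let $h_i$ be the derivative of the matrix $\delta$ with respect to $a_i$ at $\mathbf 1$. Since $\mathbf1$ is a critical point of $W_T$, differentiating the curvature identity gives $h_i\delta+\delta h_i=0$ at $\mathbf1$. So the kernel of $\delta(\mathbf1)$ is invariant under all the $h_i$. It contains the top generator $e_{\{1,\dots,n\}}$, because $\delta_{-1}(\mathbf1)=0$. Hence it contains all the vectors
$$\Big(\prod_{i\notin I}h_i\Big)e_{\{1,\dots,n\}}=\pm e_I+(\text{terms of higher degree})\,.$$
These form a basis. Thus $\delta(\mathbf1)=0$, and $K_1$ is essential.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

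Let $K_1$ be the torus above. Let $K_0$ be a Hamiltonian perturbation of $R$ which is transverse to $T$ and so small that it remains disjoint from $K_1$. Both are essential, by Lemmas \ref{lem:real} and \ref{lem:torus}. If $\phi_F(T)=T$, then Lemma \ref{lem:estimate} gives
$$\int_0^1\min_{K_1}F_s\,ds-C_{K_1}\leq\cA(F)\leq\int_0^1\max_{K_0}F_s\,ds+C_{K_0}\,.$$
The proposition follows with $D=C_{K_0}+C_{K_1}$. \qed

\end{document}
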